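# Deformation classes of all real Cayley octads

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

A *regular Cayley octad* is a set of eight points of $\mathbb{CP}^3$, no four coplanar, which is the intersection of three quadrics. The singular members of this net of quadrics form a smooth plane quartic, the *Hessian*. An octad is *real* if it is invariant under conjugation. We write $r$ for its number of real points.

*Deformation classes* are the components of the space of real regular octads. A *coarse class* is the union of a deformation class and its mirror image. The *monodromy group* consists of the permutations of the eight points induced by loops.

**Previous results.**

- Finashin [F] proved that for $r=8$ there are 8 coarse classes and 16 deformation classes, and found their monodromy groups. In [F, §6.2] he states the answer for $r=6$, with an indication of proof.
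- For $r>0$ the Hessian has $r/2$ unnested ovals. For $r=0$ it is empty or consists of two nested ovals ([F, §2.7], [PSV1]).
- A generic quartic with nested ovals has 12 classes of real symmetric determinantal representations, exactly 8 of them definite (Vinnikov and Helton–Vinnikov; see [PSV2]).

I know of no deformation classification for $r\le4$, although I could not search the literature. This paper completes the classification for all $r$. The count and the groups for $r=8$ are quoted from [F]. Adjacency of classes is not treated.

**Invariants.** The following are justified in §§2–4. The points have lifts $v_i\in\mathbb C^4$ with $\sum v_iv_i^T=0$, such that conjugate points have conjugate lifts and the lift of a real point is real (sign $+$) or imaginary (sign $-$).

For $r=4,6$, project the real points from the line through a conjugate pair. Their signs form a cyclic *word* on $\mathbb{RP}^1$, defined up to dihedral symmetry and overall sign.

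For $r=0$, choose lifts $v_0,\dots,v_3$, one from each pair, so that the six numbers $\det(v_j,\bar v_j,v_k,\bar v_k)$ have the same sign. Define a Hermitian matrix $H$ by $\bar v_j=i\sum_kH_{kj}v_k$. Record the signs of its diagonal, up to order and overall sign. Record also, up to order, the signs of $m_k=H_{00}H_{kk}-|H_{0k}|^2$ for $k=1,2,3$.

**Theorem 1.** *No real regular Cayley octad can be deformed to its mirror image. There are exactly **38 deformation classes**, forming the following **19 coarse classes**. Here $D_n$ is dihedral of order $2n$.*

| Class | $r$ | Word, or (diagonal; $m_k$) | Hessian | Monodromy |
|---|---|---|---|---|
| eight classes | 8 | see [F] | 4 ovals | see [F] |
| $6a$ | 6 | `+-+-+-` | 3 ovals | $S_3$ |
| $6b$ | 6 | `++--+-` | 3 ovals | $\mathbb Z_2$ |
| $4a$ | 4 | `+-+-` | 2 unnested ovals | $\mathbb Z_2^3$ |
| $4b$ | 4 | `++--` | 2 unnested ovals | $\mathbb Z_2^3$ |
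| $2$ | 2 | | 1 oval | $S_3\times\mathbb Z_2$ |
| $E$ | 0 | `++++; +++` | empty | $S_4\times\mathbb Z_2$ |
| $N_1$ | 0 | `++++; +++` | nested | $S_4\times\mathbb Z_2$ |
| $N_2$ | 0 | `++--; +--` | nested | $D_4\times\mathbb Z_2$ |
| $N_3$ | 0 | `++++; ---` | nested | $S_4\times\mathbb Z_2$ |
| $N_4$ | 0 | `++--; ---` | nested | $D_4\times\mathbb Z_2$ |
| $N_5$ | 0 | `+++-; ---` | nested | $S_3\times\mathbb Z_2$ |

The space $\mathbb{CP}^3$ has one other real structure, the quaternionic one, which has no fixed points.

**Theorem 2.** *Regular octads invariant under the quaternionic structure form three deformation classes, with monodromy groups of orders $192$, $48$ and $64$. Smooth real plane quartics with a conjugation-invariant even theta characteristic form exactly **22** deformation classes.*

**Corollary 3.** *The 12 real symmetric determinantal representations of a smooth quartic with nested ovals are distributed among $N_1,\dots,N_5$ as $1,3,1,3,4$. The definite ones are those in $N_3,N_4,N_5$. Hence there is exactly one way to choose a class of definite representations continuously for all such quartics.*

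The method is to classify self-associated point sets by linear algebra and then remove those on twisted cubics. Self-association and its relation to isotropic subspaces are classical (Coble; see [DO]). Lemma 1 extends the Viro–Kharlamov idea, used in [F], of detecting chirality by an odd product of signs.

## 2. Associated octuples

Write $v^2=vv^T$. Let $V$ be the variety of complex $4\times8$ matrices $(v_1,\dots,v_8)$ of rank 4 with $\sum v_i^2=0$. Their row spaces are the maximal isotropic subspaces of $\mathbb C^8$. Thus $V$ is smooth, and each of its two components is homogeneous under $GL_4\times SO_8$.

Let $[I]$ be the minor on an increasing quadruple $I$. The row space equals its orthogonal complement, so its Plücker vector is an eigenvector of the Hodge star:
$$[I]=s\,(-1)^{\sum_{i\in I}i}\,[I^c],\qquad s=\pm1\text{ independent of }I.\tag{1}$$

Call $(X_1,\dots,X_8)$ *associated* if no four points are coplanar and the squares of their lifts are linearly dependent. Regular Cayley octads are associated, and so are eight distinct points on a twisted cubic.

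Any seven of the squares are independent, since a pair of planes through six of the points misses the seventh. So the relation is unique up to scale and has no zero coefficient. The quadrics through any seven points form a net and pass through the eighth.

Fix an involution $c\in S_8$ with $r$ fixed points and $d$ transpositions, and let $Z$ be its centralizer. Define:

- $A_c$, the space of associated octuples with $\bar X_i=X_{c(i)}$;
- $V_c\subset V$, given by $\bar v_i=v_{c(i)}$ if $c(i)\ne i$, and $\bar v_i=\varepsilon_iv_i$ with $\varepsilon_i=\pm1$ otherwise;
- $V_c^*\subset V_c$, the subset where all minors are nonzero.

For each choice of $\varepsilon$, the corresponding part of $V_c$ is the fixed manifold of an antiholomorphic involution of $V$.

Given a point of $A_c$, take lifts with $\bar v_i=v_{c(i)}$. By uniqueness, the coefficients of the relation can be chosen with $\bar\lambda_i=\lambda_{c(i)}$. Absorbing their square roots gives a lift in $V_c^*$. Two such lifts differ by a *rescaling* $v_i\mapsto\pm tv_i$, with a common $t$ satisfying $t^2\in\mathbb R^*$. Rescalings act freely and properly, so $A_c$ is a manifold.

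**Lemma 1.** *There is a continuous function $A_c\to\{\pm1\}$ that is invariant under relabelling and changes sign under mirror reflection.*

*Proof.* Put $\Phi_i=\prod_{I\not\ni i}[I]$. It has 35 factors and degree 20 in each of its seven vectors. It is symmetric in them, since an adjacent transposition negates ten factors and permutes the rest.

By (1),
$$\Phi_8/\Phi_7=\prod_{7\in I,\ 8\notin I}[I]/[I^c]=1,$$
because there are 20 factors and each index occurs in an even number of these $I$. By relabelling, all the $\Phi_i$ equal one symmetric function $\Phi$.

Since $\bar v_i=\pm v_{c(i)}$, the value of $\Phi$ is real. A rescaling multiplies it by $t^{140}>0$, and $g\in GL_4(\mathbb R)$ multiplies it by $(\det g)^{35}$. Take its sign. ∎

This proves the first assertion of Theorem 1. It also gives each octuple a preferred orientation of $\mathbb R^4$, the one for which $\Phi>0$.

Next put
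$$F=[1237][1457][2467][3567]-[1247][1357][2367][4567].$$

**Lemma 2.** *The function $F$ is alternating under $S_8$ on $V$. An associated octuple is a regular Cayley octad if $F\neq0$. If $F=0$, it lies on a twisted cubic, it is not a Cayley octad, and $dF\ne0$ there.*

*Proof.* By the classical bracket formula for six points on a conic, $F$ is, up to normalization, the determinant of the images of $v_1^2,\dots,v_6^2$ in $\operatorname{Sym}^2(\mathbb C^4/v_7)$. These images and that of $v_8^2$ sum to zero. Hence $F$ is alternating in $1,\dots,6,8$. Applying (1) to every bracket shows that $(78)$ also negates $F$.

Thus $F=0$ if and only if some member of the net is singular at $X_7$, and the same holds for every $X_i$. If $F\neq0$, all eight points are isolated in the base locus. By the refined Bézout inequality, the degrees of the irreducible components of that locus sum to at most 8. So it contains nothing else.

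If $F=0$, take members singular at $X_7$ and at $X_8$. They are irreducible cones, since two planes contain at most six of the points. Their only common line is $X_7X_8$. The rest of their intersection has degree at most 3 and contains $X_1,\dots,X_6$, so it is a twisted cubic. It passes through both vertices, since a curve on a quadric cone missing the vertex has even degree. Every quadric through the eight points contains this cubic.

Write $v_a=\mu_a(1,t_a,t_a^2,t_a^3)$ and $s_a=(t_8-t_a)/(t_7-t_a)$ for $a\le 6$. Then $[abc8]/[abc7]=(\mu_8/\mu_7)s_as_bs_c$. The derivative of $F$ along the infinitesimal rotation $\dot v_7=v_8$, $\dot v_8=-v_7$ is therefore
$$[1237][1457][2467][3567]\,\frac{\mu_8}{\mu_7}\,(s_1-s_6)(s_2-s_5)(s_3-s_4)\ne0.\qquad∎$$

On $V_c$ the function $i^dF$ is real. Its sign is unchanged by rescalings and by $GL_4(\mathbb R)$. So the twisted cubic locus $T_c\subset A_c$ is a smooth closed hypersurface across which this sign changes.

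Call $I$ *real* if $c(I)\in\{I,I^c\}$. Let $V_c^\circ\subset V_c$ be the set where $[I]\neq0$ for all real $I$.

**Lemma 3.** *If $I'\ne I,I^c$, the set $[I]=[I']=0$ has codimension at least 2 in $V$ and in $V_c$. Consequently $\pi_0(V_c^*)=\pi_0(V_c^\circ)$.*

*Proof.* No minor vanishes on a component of $V$, because signed permutations in $SO_8$ permute the minors transitively up to sign. Each component of the divisor $[I]=0$ is invariant under the connected group $GL_4\times SO(I)\times SO(I^c)$. A component shared with $[I']=0$ would also be invariant under $SO(I')$. Since $I'$ meets both $I$ and $I^c$, these groups generate $GL_4\times SO_8$, which contradicts homogeneity.

Finally, on $V_c$ the equation $[I]=0$ implies $[c(I)]=0$. So $V_c^\circ\setminus V_c^*$ is semialgebraic of codimension at least 2. ∎

Let $K_c=\pi_0(A_c)/PGL_4(\mathbb R)$, and call its $Z$-orbits *types*. By Lemma 3, we may compute $K_c$ from $V_c^\circ$, modulo $GL_4(\mathbb R)$ and rescalings. We do this in §§3–4 and remove $T_c$ in §5.

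## 3. Types with $r=6,4,2$

Write the lifts of real points as $u_i$ or $iu_i$, and those of the $j$-th pair as $(a_j\pm ib_j)/\sqrt2$, with $u_i,a_j,b_j$ real. Put $L_j=\langle a_j,b_j\rangle$ and $Q_j=a_j^2-b_j^2$. The defining equation becomes
$$\sum\varepsilon_iu_i^2+\sum Q_j=0.\tag{2}$$
A nondegenerate form on $\mathbb R^8$ with an isotropic 4-space has signature $(4,4)$, so $\sum\varepsilon_i=0$. Membership in $V_c^\circ$ means that the lines $\mathbb Ru_i$ and planes $L_j$ are independent whenever their dimensions add up to 4.

Given an oriented plane $L_j$ and $Q_j\in\operatorname{Sym}^2L_j$ of signature $(1,1)$, the possible positive bases $\pm(a_j,b_j)$ form a copy of $SO(1,1)/\{\pm1\}\cong\mathbb R$. We may therefore forget the bases and keep only $Q_j$ and the orientation of $L_j$.

This orientation and the preferred orientation of $\mathbb R^4$ orient the circle $\mathbb P(\mathbb R^4/L_j)$. For $r\ge4$ we obtain a cyclic order $o_j$ of the real points. Exchanging the labels in the $j$-th pair reverses $o_j$ only.

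### Six real points

Fix $\varepsilon$. Let $U\subset\mathbb R^6$ be the row space of the projections of the $u_i$ to $\mathbb R^4/L_1$. It is an isotropic plane for the form $\operatorname{diag}(\varepsilon)$, with nonzero Plücker coordinates. By (2), the row space of $(u_1,\dots,u_6)$ is $U^\perp$.

Conversely, every such $U$ gives admissible data. Indeed, $U^\perp/U$ has signature $(1,1)$, and the Plücker coordinates of $U^\perp$ are those of $U$ up to sign.

So, ignoring the orientation, the data are six distinct points $[w_i]\in\mathbb{RP}^1$ and a relation $\sum\lambda_iw_i^2=0$ with $\operatorname{sign}\lambda_i=\varepsilon_i$. For fixed points these relations form an open convex cone in a 3-dimensional space. By linear duality, the cone is empty exactly when some nonzero binary quadratic form $f$ satisfies $\varepsilon_if(w_i)\ge0$ for all $i$.

Such an $f$ exists if the word has two cyclic sign changes. If it has at least four, choose four points with alternating signs. The relation among their squares also has alternating signs. This forces $f$ to vanish at all four points, so $f=0$.

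Hence the possible words are `+-+-+-` and `++--+-`. For each labelled arrangement the data form a connected set, and the two orientations are distinguished by $o_1$. Elements of $K_c$ are therefore classified by $(\pm\varepsilon,o_1)$.

There are **two types**. The stabilizer consists of the symmetries of the hexagon preserving $\pm\varepsilon$, with each reflection composed with $c$. It is $D_6$ for the first word and $\mathbb Z_2$ for the second.

### Four real points

Take $\varepsilon=(+,+,-,-)$ and decompose the $u_i$ along $\mathbb R^4=L_1\oplus L_2$. Equation (2) says that the two row spaces are $U$ and $U^\perp$, where $U$ has signature $(1,1)$. Admissibility says that the Plücker coordinates $\pi_{ij}$ of $U$ are nonzero. Put
$$M_1=|\pi_{12}\pi_{34}|,\qquad M_2=|\pi_{13}\pi_{24}|,\qquad M_3=|\pi_{14}\pi_{23}|.$$
One of these is the sum of the other two, namely the one given by the diagonals of the cyclic order. The numbers are the same for $U^\perp$, so $o_2=\pm o_1$.

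Fix the unoriented cyclic order. Up to signs of the $u_i$, the plane $U$ is described by the $M_k$ up to scale and three free real parameters
$$s_1=\log|\pi_{12}/\pi_{34}|,\qquad s_2=\log|\pi_{13}/\pi_{24}|,\qquad s_3=\log|\pi_{14}/\pi_{23}|.$$
By Cauchy–Binet, the signature condition is
$$M_1\cosh s_1<M_2\cosh s_2+M_3\cosh s_3.$$
Shrink $s_1$ to zero. If $M_1=M_2+M_3$, the remaining condition is $(s_2,s_3)\ne(0,0)$. Otherwise no condition remains. In both cases the set is nonempty and connected.

Thus elements of $K_c$ are classified by $(\pm\varepsilon,o_1,o_2)$ with $o_2=\pm o_1$. There are **two types**, `+-+-` and `++--`.

Label so that $o_1=o_2$. The stabilizer is generated by the interchange of the two pairs and by the symmetries of the square preserving $\pm\varepsilon$, with reflections composed with $c$. It is $D_4\times\mathbb Z_2$ for the first word and $\mathbb Z_2^3$ for the second.

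### Two real points

**Lemma 4.** *Consider quadruples $(L_j,Q_j)$ of pairwise complementary unoriented planes in $\mathbb R^4$ and tensors $Q_j\in\operatorname{Sym}^2L_j$ of signature $(1,1)$ with $\sum Q_j=0$. Their space is connected modulo $GL_4(\mathbb R)$.*

*Proof.* Identify $\mathbb R^4=L_1\oplus L_2=\mathbb R^2\oplus\mathbb R^2$ so that $L_3$ is the diagonal and $L_4$ is the graph of a matrix $M$. Let $A,B$ be the upper left blocks of $Q_3,Q_4$. The relation is equivalent to
$$M=-AB^{-1},\qquad Q_1=-(A+B),\qquad Q_2=-AB^{-1}(A+B).$$
All the conditions reduce to $\det A,\ \det B,\ \det(A+B)<0$. These persist when the traces of $A$ and $B$ are shrunk simultaneously to zero. The admissible traceless pairs form $\mathbb C^2$ minus three complex lines, which is connected. ∎

Apply this with $L_4=\langle u_1,u_2\rangle$ and $Q_4=u_1^2-u_2^2$. Given $Q_4$, the choices of $(\pm u_1,\pm u_2)$ form a connected set. So there is **one type**.

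Reorienting $L_1,L_2,L_3$ produces four different triples of signs of $\det(a_j,b_j,a_k,b_k)$, computed in the preferred orientation. Hence $|K_c|\geq4$, and the stabilizer has order at most $|Z|/4=24$.

## 4. Types with $r=0$

### The matrix $H$

Write the lifts as $v_j,\bar v_j$ for $0\le j\le3$, and put $l_{jk}=\det(v_j,\bar v_j,v_k,\bar v_k)\in\mathbb R^*$. By (1),
$$l_{01}=sl_{23},\qquad l_{02}=sl_{13},\qquad l_{03}=sl_{12}.$$
Exchanging $v_0$ and $\bar v_0$ if necessary, we get $s=1$. Exchanging within both pairs $0$ and $k$ negates all the $l$'s except $l_{0k}$ and its complement. So all six can be given the same sign. Such a *coherent* choice is unique up to exchanging within all four pairs. Its stabilizer in $Z$ is $S_4\times\langle c\rangle$.

Let $v=(v_0,\dots,v_3)$, which is invertible on $V_c^\circ$, and write $\bar v=ivH$. The defining relation gives $HH^T=1$, and conjugating gives $H\bar H=1$. So $H$ is orthogonal and Hermitian. Conversely, such an $H$ defines the real structure $z\mapsto iH\bar z$, and hence determines $v$ up to $GL_4(\mathbb R)$.

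Rescalings conjugate $H$ by diagonal sign matrices and may negate it. The permutation $c$ replaces $H$ by $-\bar H$. Also
$$l_{jk}/\det v=\langle *(e_j\wedge e_k),\,He_j\wedge He_k\rangle,\tag{3}$$
so $\det H=s=1$.

The other real minors are, up to nonzero factors, the principal minors of $H$. Complementary principal minors of $H\in SO_4(\mathbb C)$ agree. So the remaining conditions defining $V_c^\circ$ are $H_{jj}\ne0$ and $m_k\ne0$.

### Quaternion coordinates

Identify $\mathbb C^4$ with the complexified quaternions, with basis $e_0=1,e_1,e_2,e_3$, norm $N$ and quaternion conjugation $z\mapsto\tilde z$. Every $H\in SO_4(\mathbb C)$ has the form $z\mapsto PzQ$ with $N(P)=N(Q)=1$, uniquely up to a common sign. The condition $\bar H=H^{-1}$ means $(\bar P,\bar Q)=\pm(\tilde P,\tilde Q)$. Our matrices are therefore exactly
$$Hz=\frac{pzq}{n},\qquad p=p_0+i\sum_{k=1}^3p_ke_k,\qquad q=q_0+i\sum_{k=1}^3q_ke_k,$$
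with $p_j,q_j$ real and $N(p)=N(q)=n\neq0$. Put
$$x_j=2p_jq_j,\qquad y_j=p_j^2-q_j^2,\qquad \rho_j=\sqrt{x_j^2+y_j^2},\qquad \delta_j=\sum_{k\ne j}\rho_k-\rho_j.$$
Then $y_0=y_1+y_2+y_3$ and $2n=-\delta_0$. Let
$$h_0=(1,1,1,1),\quad h_1=(1,1,-1,-1),\quad h_2=(1,-1,1,-1),\quad h_3=(1,-1,-1,1).$$
We claim that
$$H_{jj}=\frac{h_j\cdot x}{2n},\qquad m_k=-\frac{\delta_k}{\delta_0},\qquad \frac{l_{0k}}{\det v}=\frac{y_0-y_k}{n}.\tag{4}$$

The first formula computes the scalar part of $e_j^{-1}pe_jq/n$. For the others, $\Lambda^2H$ acts on the two eigenspaces of $*$ by the rotations $R^+z=pzp^{-1}$ and $R^-z=q^{-1}zq$. Thus $m_k$ and $l_{0k}/\det v$ equal $(R^+_{kk}+R^-_{kk})/2$ and $(R^+_{kk}-R^-_{kk})/2$, respectively. Now use $R^+_{11}=(p_0^2-p_1^2+p_2^2+p_3^2)/N(p)$ and its analogues.

Conjugating $H$ by $\operatorname{diag}(1,-1,-1,-1)$ replaces $(p,q)$ by $(\tilde q,\tilde p)$, and so $(x,y)$ by $(x,-y)$. By coherence we may therefore assume that $y$ lies in the convex cone
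$$Y=\{y:\ y_0=y_1+y_2+y_3,\quad y_0>y_1,y_2,y_3\}.$$
On $Y$ we have $y_0>|y_k|$ for $k\ge1$. Negating $H$ replaces $x$ by $-x$.

Let $\sigma$ denote the sign vector of $(h_j\cdot x)_j$.

**Lemma 5.** *The components of the subset of $\mathbb R^4\times Y$ where all $h_j\cdot x$ and all $\delta_j$ are nonzero are:*

*(a) for each $j$ and each sign, the set where $\delta_j<0$ and $\sigma=\pm h_j$ (the other $\delta_k$ are then positive);*

*(b) for each $\sigma$, the set with that sign vector where all $\delta_j>0$.*

*Each component contains a point with $x_k=y_k=0$ for some $k$.*

*Proof.* On $Y$ we have $|y_j|\le\sum_{k\ne j}|y_k|$ for every $j$. By Cauchy–Schwarz, the derivative of
$$t\longmapsto\Big(\sum_{k\ne j}\sqrt{x_k^2+ty_k^2}\Big)^2-x_j^2-ty_j^2\qquad(t>0)$$
is at least $(\sum_{k\neq j}|y_k|)^2-y_j^2\ge0$. Together with homogeneity, this gives three facts:

- $\delta_j<0$ persists when $y$ is shrunk;
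- $\delta_j>0$ persists when $x$ is shrunk by a positive factor;
- $\delta_j\le0$ implies $|x_j|\ge\sum_{k\ne j}|x_k|$, strictly if $\delta_j<0$.

If $\delta_j<0$, then $x$ lies in one of the two convex cones $\pm x_j>\sum_{k\ne j}|x_k|$, on which $\sigma=\pm h_j$. Two points over the same cone are joined by shrinking $y$ sufficiently and then following a segment. The other $\delta_k$ are positive because $\rho_j>\rho_k$. This proves (a).

For (b), first let $\sigma\ne\pm h_0$. Then $\delta_0>0$ automatically, and $\delta_k(0,y)>0$ for $k\geq1$. So the set is nonempty, and two of its points are joined by shrinking $x$ sufficiently and following a segment.

Now let $\sigma=h_0$; the case $-h_0$ is symmetric. Allow $x$ to range over the closed cone spanned by $h_0,\dots,h_3$. There $|x_k|\le x_0$, so $\delta_1,\delta_2,\delta_3>0$.

For fixed $x_0>0$ and $y$, the function $\delta_0$ is convex on a tetrahedron. We can therefore move $x$ to a vertex $x_0h_j$ without decreasing $\delta_0$. At a vertex,
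$$\rho_1+\rho_2+\rho_3\ge\sqrt{9x_0^2+y_0^2}>\rho_0\qquad\text{for every }y\in Y.$$
So we can move $y$ to $(3,-1,2,2)$ and then shrink $x$ to $0$, keeping $\delta_0>0$. This joins any two points. Adding a small positive constant to $x_0$ pushes the path into the open cone.

For the last assertion, permute the indices $1,2,3$ so that $\sigma\neq\pm h_3$, and take $y=(2,1,1,0)$. In case (a), take $x$ far out on the $j$-th axis. In case (b) with $\sigma=\pm h_0$, take $x=\pm(1,0.9,0,0)$. Otherwise take a small $x$ with sign vector $\sigma$ and $x_3=0$, which exists because $\sigma\ne\pm h_3$. ∎

The map $(p,q)\mapsto(x,y)$ is the quotient by the group $\{\pm1\}^4$ that changes the signs of the pairs $(p_j,q_j)$. This group is transitive on the components lying over a given region of Lemma 5. By the last assertion of that lemma, an odd element fixes one of these components. So the even subgroup is already transitive.

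The even subgroup is generated by $(p,q)\mapsto(-p,-q)$ and by simultaneous conjugation by the $e_k$. It changes $H$ only by rescalings.

Hence an element of $K_c$ is determined by its coherent choice, by $\pm\sigma$, and by the signs of the $m_k$. By (4) and Lemma 5 there are **five types**:

| Diagonal; $m_k$ | Stabilizer |
|---|---|
| `++++; +++` and `++++; ---` | $S_4\times\langle c\rangle$ |
| `++--; +--` and `++--; ---` | $D_4\times\langle c\rangle$ |
| `+++-; ---` | $S_3\times\langle c\rangle$ |

## 5. Removing the twisted cubics

By Lemma 2, coarse classes are the $Z$-orbits on $\pi_0(A_c\setminus T_c)/PGL_4(\mathbb R)$. The stabilizers are the monodromy groups. Indeed, if a relabelling of $X$ is connected to $gX$, then $\det g>0$ by Lemma 1, so $g$ is connected to the identity.

The twisted cubic through a point of $T_c$ is unique, hence real. Having odd degree, it has real points, so it is equivalent over $\mathbb R$ to the standard one. The octuple is given by $r$ points of $\mathbb{RP}^1$ and $d$ points of the upper half-plane. Thus $Z$ is transitive on $\pi_0(T_c)/PGL_4(\mathbb R)$.

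We can rotate the real points cyclically, permute the upper points, and apply $t\mapsto-t$. The stabilizer of an element of this set therefore contains
$$D_6,\qquad D_4\times\mathbb Z_2,\qquad S_3\times\mathbb Z_2^2,\qquad S_4\times\mathbb Z_2\qquad(r=6,4,2,0).\tag{5}$$
No stabilizer found in §§3–4 has larger order than the corresponding group in (5). So the equivariant map $\pi_0(T_c)/PGL_4(\mathbb R)\to K_c$ is a bijection onto one type, whose stabilizer is exactly (5). For $r=6,4$ this is the alternating type.

For $r=0$ it is `++++; +++`. To see this, let $t_0,\dots,t_3$ be the upper points. The Vandermonde formula shows that they are a coherent choice. Put $g=\prod(t-t_k)$ and $g^*=\prod(t-\bar t_k)$. The normalized lifts are $\mu_k(1,t_k,t_k^2,t_k^3)$, with $\mu_k^{-2}=g'(t_k)g^*(t_k)$. Lagrange interpolation gives
$$H_{kj}=\frac{\gamma_k\bar\gamma_j}{i(\bar t_j-t_k)},\qquad\gamma_k=\mu_kg^*(t_k).$$
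This is the Gram matrix of the functions $\gamma_ke^{it_ks}$ in $L^2(0,\infty)$, so it is positive definite.

By the bijection above and Lemma 1, each component of $A_c$ that meets $T_c$ meets it in a connected hypersurface. By Lemma 2, this hypersurface cuts the component into exactly two pieces, distinguished by the sign of $i^dF$. An element of (5) exchanges the pieces exactly when it is an odd permutation.

- For $r>0$, the cyclic rotation of the real points is odd. The type gives one coarse class, whose monodromy is the even part of (5). This is $S_3$, $\mathbb Z_2^3$ and $S_3\times\mathbb Z_2$ for $r=6,4,2$.
- For $r=0$, the whole group is even. The type gives two coarse classes, each with group $S_4\times\mathbb Z_2$.

Every other type is a single coarse class. With Finashin's eight, we obtain $8+2+2+1+6=19$ coarse classes. By Lemma 1 there are 38 deformation classes.

## 6. The Hessians for $r=0$

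An empty Hessian occurs. View the traceless Hermitian forms on $\mathbb C^2$ as a net of quadratic forms on $\mathbb R^4$. All its nonzero members are nondegenerate, and they have no common nontrivial real zero. A small generic perturbation gives the required octad.

It remains to show that each of the five types contains an octad with nonempty Hessian. The empty class must then be exactly one of the two classes in the divided type.

Let $V'\subset V_c$ be the set where all $l_{jk}\ne0$. By Lemma 4, its components are permuted transitively by $GL_4(\mathbb R)$, rescalings and $Z$. So each of them contains all five types. The frontier in $V'$ of a component of $V_c^*$ therefore separates a component of $V'$, and cannot lie in a semialgebraic set of codimension 2. By Lemma 3, it contains a point at which just one complementary pair $[I],[I^c]$ vanishes. Necessarily $c(I)=I^c$.

At this point, the quadruples $I$ and $I^c$ span distinct conjugate planes $\varphi=0$ and $\bar\varphi=0$. No three of the points are collinear, and none lies on the real line $\Lambda$ where the planes meet.

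A quadric through the eight points and $\Lambda$ must contain both planes, so it is a multiple of $B_0=\varphi\bar\varphi$. Restriction to $\Lambda$ factors through the pencil of conics through the quadruple $I$. Hence the quadratic forms through the eight points form a space of dimension at most 3.

Suppose this configuration is a limit of octads with empty Hessian. All nonzero real forms in their nets have signature $(2,2)$, since the signature is constant on a sphere containing both $B$ and $-B$. A limit of these nets is the whole space just described, so its real members have at most two positive eigenvalues.

That space contains $B_0$, which is positive semidefinite of rank 2 with kernel $\Lambda$. It also contains a real form $B$ that is positive at some point of $\Lambda$. Then $B_0+\epsilon B$ has at least three positive eigenvalues for small $\epsilon>0$, a contradiction. This completes the proof of Theorem 1. ∎

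## 7. Proof of Theorem 2

Let $J$ be the standard antilinear map of $\mathbb C^4$ with $J^2=-1$. Its projective symmetry group $PGL_2(\mathbb H)$ is connected. Use lifts $v_j,Jv_j$ in place of $v_j,\bar v_j$. The normalization, Lemmas 2 and 3, and the reality of $F$ hold with the same proofs.

Write $Jv=ivH$. Now $HH^T=1$ and $H\bar H=-1$. The matrix $M=iH$ is Hermitian, and its spectrum is invariant under $\lambda\mapsto-1/\lambda$. Hence $\det H=1$. As in §4,
$$Hz=i\,pzq/n,\qquad n=N(p)=-N(q)\ne0.$$
Keep the notation of §4, except that now $y_0=q_0^2-p_0^2$, and $m_k$ means the principal minor $H_{00}H_{kk}-H_{0k}H_{k0}$. The constraint becomes $\delta_0=0$, and the computation of (4) gives
$$2n=-h_0\cdot y,\qquad M_{jj}=\frac{h_j\cdot x}{h_0\cdot y},\qquad m_k=\frac{h_k\cdot y}{h_0\cdot y},\qquad \frac{l_{01}}{\det v}=\frac{\rho_2+\rho_3}{n},$$
and similarly for $l_{02},l_{03}$. The $l_{jk}$ vanish only in codimension 4, so they do not affect connectedness.

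Let $\sigma,\tau$ be the sign vectors of $(h_j\cdot x)$ and $(h_j\cdot y)$. Rescalings negate each of them independently.

Suppose $\tau\neq\pm h_0$. Then $|y_0|<\sum_{k\ge1}|y_k|$. For arbitrary $x_1,x_2,x_3$, the equation $\delta_0=0$ determines $|x_0|$, and the triangle inequality gives $|x_0|>\sum_{k\ge1}|x_k|$. So $\sigma=\pm h_0$, and each of these regions is a graph over a convex set. The case $\sigma\ne\pm h_0$ is symmetric.

For $\sigma=\tau=h_0$, consider first the set $\delta_0>0$. As in Lemma 5, convexity moves any of its points to one of the form $(ah_j,bh_k)$ with $a,b\ge0$ not both zero. These points form a connected set on which $\delta_0>0$. Pushing paths into the open cones shows that $\{\delta_0>0\}$ is connected. Multiplying the coordinates with indices $1,2,3$ by $\rho_0/(\rho_1+\rho_2+\rho_3)$ maps it onto $\{\delta_0=0\}$, which is therefore connected.

Each region contains a point with some $x_k=y_k=0$. For the graphs, choose $k\geq1$ with $\sigma,\tau\ne\pm h_k$, as in Lemma 5. For the last region, apply the scaling above to $x=(1,0.9,0,0)$, $y=(1,0,0.9,0)$. As in §4, the labelled components thus correspond to the 15 pairs $(\pm\sigma,\pm\tau)$ with at least one entry equal to $\pm h_0$.

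Permuting the pairs permutes the entries of $\sigma$. Replacing $v_0$ by $Jv_0$ changes the diagonal of $M$ to $-(1,m_1,m_2,m_3)/M_{00}$, so this involution exchanges $\pm\sigma$ and $\pm\tau$. The $Z$-orbits therefore have sizes $1,8,6$, with stabilizers of orders $384,48,64$.

A $J$-invariant twisted cubic is a sphere with the antipodal involution, and all such cubics are equivalent under $PGL_2(\mathbb H)$. Labelled configurations of four antipodal pairs form a connected space. So the twisted cubic locus is connected and lies in the $Z$-fixed component. It cuts that component into two pieces, exchanged by odd permutations. We obtain three classes, with groups of orders $192,48,64$.

Finally, the Hesse–Dixon correspondence ([F, §2.2], [DO]) identifies smooth quartics $C$ carrying an even theta characteristic $\theta$ with regular octads in $\mathbb P(H^0(K_C+\theta)^*)$. It is canonical and works in families. If $(C,\theta)$ is conjugation-invariant, this projective space acquires a real structure preserving the octad, either standard or quaternionic.

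Conversely, either structure induces an ordinary real structure on quadratic forms. So an invariant octad gives a real quartic with an invariant $\theta$. Since $PGL_3(\mathbb R)$ is connected, the deformation classes of pairs $(C,\theta)$ correspond to the 19 coarse classes and the 3 quaternionic classes. ∎

In the quaternionic case the Hessian is empty, since the vertex of a real singular member of the net would be fixed by $J$. Thus the real Hesse–Dixon theorem, as stated in [F, §2.2], needs the hypothesis that the quartic has real points.

## 8. Proof of Corollary 3

By Klein's theorem, smooth quartics with nested ovals form a connected space. Let $\mathcal M$ be its monodromy group on $H_1(C;\mathbb Z_2)$. By §7, the classes $N_k$ are the $\mathcal M$-orbits on the 12 real even theta characteristics.

The stabilizer of $\theta$ in $Sp_6(\mathbb Z_2)$ is the symmetric group of its octad [F, §5.1]. Its stabilizer in $\mathcal M$ is the monodromy group of that octad. Indeed, a loop of quartics fixing $\theta$ lifts to a path from $X$ to some $gX$, which closes up by Lemma 1. Conversely, a loop of octads gives a loop of quartics because $PGL_3(\mathbb R)$ is connected.

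The orbit sizes are therefore proportional to $\frac1{48},\frac1{16},\frac1{48},\frac1{16},\frac1{12}$. They sum to 12, so they are $1,3,1,3,4$.

A representation is definite when its net contains a positive definite form $B$. This property is constant on deformation classes, since the Hessian moves by an isotopy and signatures are constant on its complementary regions.

Suppose such a $B$ exists. The Hermitian matrix $G=(B(v_k,\bar v_j))$ is positive definite, and $G\bar H=i\,(B(v_k,v_j))$ has zero diagonal. With $\Sigma=\operatorname{diag}(\operatorname{sign}H_{jj})$, it follows that
$$\operatorname{tr}\big(G(\bar H\Sigma+\Sigma\bar H)\big)=0.$$
In $N_1$ and $N_2$, the signs of the principal minors show that $\bar H\Sigma+\Sigma\bar H$ is positive definite, a contradiction.

The eight definite representations of a generic nested quartic [PSV2] must therefore be the $1+3+4$ in $N_3,N_4,N_5$. A continuous choice of one of them is a fixed point of $\mathcal M$, and the only one is the representation in $N_3$. ∎

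## References

- **[DO]** I. Dolgachev, D. Ortland, *Point sets in projective spaces and theta functions*, Astérisque 165 (1988).
- **[F]** S. Finashin, *Deformation classes of real Cayley M-octads*, arXiv, July 2019.
- **[PSV1]** D. Plaumann, B. Sturmfels, C. Vinzant, *Quartic curves and their bitangents*, J. Symbolic Comput. 46 (2011).
- **[PSV2]** D. Plaumann, B. Sturmfels, C. Vinzant, *Computing linear matrix representations of Helton–Vinnikov curves*, in *Mathematical Methods in Systems, Optimization, and Control*, Birkhäuser (2012).
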